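# Separation of Massive Spin-3/2 Fields on Kerr–NUT–(A)dS Backgrounds and Their Stability on Kerr and Kerr–de Sitter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We separate the massive Rarita–Schwinger equation on the four-dimensional Kerr–NUT–(anti-)de Sitter family. The radial and angular problems are two copies of one first-order $2\times2$ system, and a reversible first-order map returns the field. On Kerr and Kerr–de Sitter we construct a positive norm that never increases. It excludes growing modes for every field mass and black-hole spin. On Kerr we also diagonalize the scattering problem and prove that there is no superradiance.

**Introduction.** Most black-hole spectra are computed from separated wave equations. On Kerr, these are known for massless fields [1], including the massless Rarita–Schwinger (RS) field [2,3], and for the massive Dirac [4] and Proca [5] fields. Dias and Santos separated the massive spin-2 field using commuting matrix angular operators [6]. Gray, Skoupý, and Witzany then treated spin 2 on Kerr–NUT–(A)dS and found a spectral curve independent of the black-hole mass and NUT charge [7]. For massive spin $3/2$, Tang adapted the method of Ref. [6] to Kerr [8]. That construction has a four-component angular problem, a second-order radial equation, and a reconstruction of differential order four (six in its globally regular form). The quasibound modes sampled there decay, but mode stability was left open.

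The obstacle to a stability proof is that the conserved RS density is indefinite. Positivity of its integral is known for the massive field on cosmological backgrounds [9] and, under a gauge condition, for the massless field [10]. It can be exposed by removing the spatial gamma trace with Witten's spinor equation [11,12], a step also used in a recent study of five-dimensional supergravity perturbations [13]. Outside a black hole, one must control the sign of the horizon flux as well.

In this work, we extend the separation of Ref. [8] to arbitrary cosmological constant and NUT charge, and lower the reconstruction to first order. We then prove mode stability on Kerr and Kerr–de Sitter. All results are analytic, and the Supplemental Material contains the proofs.

**Field equations.** We use signature $(-+++)$, $\{\gamma^a,\gamma^b\}=2\eta^{ab}$, and a background with $R_{ab}=\Lambda g_{ab}$. A neutral RS test field of mass $\mu>0$ obeys
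$$
\mathcal E^a[\psi]\equiv\gamma^{abc}D_b\psi_c=0,\qquad D_a=\nabla_a+\tfrac12\mu\gamma_a .\tag{1}
$$
We assume $\mathfrak m\equiv3\mu^2+\Lambda\ne0$, which excludes only the gauge-invariant case. Equation (1) is then equivalent to
$$
(\gamma^b\nabla_b+\mu)\psi_a=0,\qquad\gamma^a\psi_a=0,\qquad\nabla^a\psi_a=0.\tag{2}
$$

The Kerr–NUT–(A)dS metric [14] is
$$
ds^2=\Sigma\Big(\frac{dr^2}{\Delta}+\frac{dy^2}{Y}\Big)-\frac\Delta\Sigma(dt_0+y^2dt_1)^2+\frac Y\Sigma(dt_0-r^2dt_1)^2 .\tag{3}
$$
Put $w=iy$, $Z=r-w$, and $\bar Z=r+w$, so that $\Sigma=Z\bar Z$. With mass $M$ and NUT charge $L$,
$$
\Delta=u^2=c_0-2Mr+c_2r^2-\tfrac13\Lambda r^4,\qquad
Y=v^2=c_0-2iLw+c_2w^2-\tfrac13\Lambda w^4 .
$$
Primes on $\Delta$ and $Y$ denote $r$ and $w$ derivatives, respectively. Modes are proportional to $e^{-i\omega t_0+k_0t_1}$, and we write $k(x)=k_0-i\omega x^2$.

For Kerr–(A)dS with rotation parameter $a$, set $L=0$, $c_0=a^2$, $c_2=1-\Lambda a^2/3$, and $y=a\cos\theta$. A Boyer–Lindquist mode $e^{-i\omega t+im\phi}$ then has $k_0=ia(\Xi m-a\omega)$, where $\Xi=1+\Lambda a^2/3>0$.

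A gamma-traceless field has twelve components in the principal frame. After the rescaling in Sec. S1.1, we denote them by $F_{n,n'}$, with boost weight $n/2$ and spin weight $-n'/2$. Here $n,n'\in\{\pm1,\pm3\}$. The components fill a $4\times4$ array except for its corners. Throughout, $p,q=\pm1$ and $z=pr-qw$.

**Separation and reconstruction.** Define the ladder operators
$$
A_p=pu\,\partial_r+\frac{k(r)-n\Delta'/4}{u},\qquad
B_q=qv\,\partial_w+\frac{k(w)-n'Y'/4}{v}.\tag{4}
$$
They act on a quantity with indices $(n,n')$ and shift $n$ by $2p$ and $n'$ by $2q$, respectively. The master array $G$ equals $F$ on the eight edge entries $(3p,q)$ and $(p,3q)$. Its other entries are
$$
\begin{aligned}
zG_{3p,3q}&=B_qF_{3p,q}-A_pF_{p,3q},\\
\mathfrak m\,zG_{p,q}&=A_{-p}F_{3p,q}-B_{-q}F_{p,3q}+2\mu zF_{p,q}.
\end{aligned}\tag{5}
$$
Let $V(x)=(\mu^2+\Lambda)x^2-4i\omega x$. On radial columns $R_n$, define
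$$
\begin{aligned}
(K_1^rR)_{3p}&=A_pR_p+prR_{3p},\\
\mathfrak m(K_1^rR)_p&=A_{-p}R_{3p}+2\mu A_pR_{-p}+[(\mu^2-\Lambda)pr+4i\omega]R_p,\\
(K_2^rR)_{3p}&=[A_pA_{-p}+V(pr)]R_{3p}-\mathfrak m\,uR_p,\\
(K_2^rR)_p&=[A_{-p}A_p+V(pr)]R_p-uR_{3p}-2\mu uR_{-p}.
\end{aligned}\tag{6}
$$
The angular operators $K_i^w$ act on the second index and follow from $(r,u,A)\to(w,v,B)$. All four operators commute.

*For any complex $(\omega,k_0)$, on any coordinate rectangle with $r,\Delta,Y>0$, Eq. (5) is a bijection from RS modes onto solutions of*
$$
K_1^rG=K_1^wG,\qquad K_2^rG=K_2^wG.\tag{7}
$$
*Its inverse keeps the edge entries and sets*
$$
F_{p,q}=2\mu G_{p,q}+\frac{A_pG_{-p,q}-B_qG_{p,-q}}{z}.\tag{8}
$$

Equation (7) separates as $G_{n,n'}=R_n(r)S_{n'}(w)$. Write the eigenvalues of $K_1$ and $K_2$ as $\beta$ and $\lambda=V(\beta)-2\mu^2\delta$. With $X_p=\beta-pr$ and $W_q=\beta-qw$, the two eigenvalue problems reduce to
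$$
\boxed{\begin{aligned}
(X_pA_p+u)R_{-p}&=\mu(X_p^2+\delta)R_p,\\
(W_qB_q+v)S_{-q}&=\mu(W_q^2+\delta)S_q,
\end{aligned}}\tag{9}
$$
together with the spectral relation
$$
\mathcal P\equiv\Lambda\beta^4-4i\omega\beta^3-c_2\beta^2+4k_0\beta+c_0-\mu^2\delta(\delta+4\beta^2)=0.\tag{10}
$$
The outer components are $R_{3p}=A_pR_p/X_p$ and $S_{3q}=B_qS_q/W_q$. The zeros of $X_p$ and $W_q$ are apparent singularities.

As for spin 2 [7], where a similar first-order operator occurs, the curve contains neither $M$ nor $L$. On Kerr, the spectral polynomial of Ref. [8], evaluated at the arguments $(i\omega-\tfrac32\mu^2\beta,\lambda)$, equals $-36\mu^6\mathcal P$.

On Kerr–(A)dS, both maps preserve regularity at the axes and future horizons. For real $\omega$ and $\mathfrak m>0$, the regular angular solutions provide an orthogonal basis for
$$
(S,\tilde S)=\sum_q\int_{-1}^1\big(S_{3q}^*\tilde S_{3q}+\mathfrak m\,S_q^*\tilde S_q\big)\,d\cos\theta,\tag{11}
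$$
with $\beta$ imaginary and $\delta$ real. Every smooth real-frequency mode is therefore a convergent sum of separated modes.

**Quasibound states and stability.** Consider Kerr with $|a|\le M$, or the region between the event and cosmological horizons of subextremal Kerr–de Sitter. Foliate it by stationary spacelike slices $\mathcal S_{t_*}$ that cross the future horizons. Call a solution *admissible* if it is smooth up to these horizons. For $\Lambda=0$, require also that it and its derivatives be square integrable on the slices, locally uniformly in $t_*$. Quasibound states are admissible.

*Every admissible solution has a linear, time-translation-invariant decomposition $\psi_a=\Psi_a+D_a\epsilon$ for which*
$$
\mathcal N(t_*)=\int_{\mathcal S_{t_*}}\Big(\sum_{i=1}^3|\Psi_i|^2+\frac{\mathfrak m}2|\epsilon|^2\Big)\tag{12}
$$
*is nonincreasing. Consequently,*
$$
\sup_{t_*\ge0}\|\psi(t_*)\|_{H^{-1}}\le C\|\psi(0)\|_{H^1},\tag{13}
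$$
*and no nonzero admissible mode has $\operatorname{Im}\omega>0$. In the subextremal cases, none has $\operatorname{Im}\omega=0$ either.*

Thus every quasibound state of subextremal Kerr decays. The exclusion of growing modes does not assume that they separate.

The spinor $\epsilon$ plays the role of the goldstino of broken supergravity [15]. We fix it by Witten's equation, with boundary data obtained by inverting a Dirac operator on each horizon cross section. A zero mode of this operator would grow at half the surface gravity, the rate of the leading pole-skipping point found in Ref. [16]. Section S2 shows that no such zero mode exists.

**Greybody factors and emission.** For real $\omega$, the radial system conserves
$$
\mathcal W=\sqrt\Delta\;\frac{|R_1|^2-|R_{-1}|^2}{r^2+|\beta|^2}.\tag{14}
$$
On subextremal Kerr with $\omega>\mu$, the inward physical flux is a fixed positive multiple of $(S,S)\mathcal W$. Orthogonal angular modes have zero flux pairing. In an orthogonal angular basis, the flux Gram matrices of Ref. [8] are therefore the identity and the reflection matrix is diagonal.

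Let $\mathsf k=\sqrt{\omega^2-\mu^2}$ and $\Theta=\mathsf kr+M(2\omega^2-\mu^2)\mathsf k^{-1}\ln r$. The horizon-regular solution behaves as $R_1\sim r^{1/2}(C_{\rm in}e^{-i\Theta}+C_{\rm out}e^{i\Theta})$. Its greybody factor is
$$
\Gamma=1-\frac{\omega+\mathsf k}{\omega-\mathsf k}\,\frac{|C_{\rm out}|^2}{|C_{\rm in}|^2},\qquad0<\Gamma\le1.\tag{15}
$$
No channel is superradiant.

Assume the Unruh occupation $n_F=[e^{(\omega-m\Omega_H)/T_H}+1]^{-1}$, as in Ref. [8], with $\Omega_H$ and $T_H$ the horizon angular velocity and temperature. The total and helicity-$(\pm\frac12)$ number spectra are then the following sums over $m$ and the angular modes:
$$
Q=\frac1{2\pi}\sum n_F\Gamma,\qquad
Q_L=\frac1{2\pi}\sum n_F\Gamma\,\frac{3\mu^2\int(|S_1|^2+|S_{-1}|^2)\,d\cos\theta}{(S,S)}.\tag{16}
$$

**Discussion.** On Kerr–NUT–(A)dS, the massive RS field reduces to first-order pairs, as the Dirac field does. Its additional polarizations are carried by the spectral curve. The same combination $3\mu^2+\Lambda$ weights both the angular product (11) and the norm (12).

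The stability result gives boundedness with a loss of derivatives, and no decay rate. It does not cover $\Lambda<0$, where conditions at the conformal boundary enter, or real frequencies at extremality. With NUT charge the separation is local, and we do not claim angular completeness at complex frequency.

---

# Supplemental Material

Section S1 proves the separation and its reversibility. Section S2 proves stability. Section S3 evaluates the scattering flux.

## S1 Separation and its inverse

### S1.1 Constraints and component equations

On an Einstein background, $[D_a,D_b]$ acts on spinors as $\frac16\mathfrak m\gamma_{ab}$ plus a Weyl term annihilated by contraction with $\gamma^{abc}$. The identity $\gamma^{abc}\gamma_{bc}=-6\gamma^a$ and the first Bianchi identity give
$$
\mathcal E^a[D\epsilon]=-\tfrac12\mathfrak m\gamma^a\epsilon,\qquad
D_a\mathcal E^a[\psi]=-\tfrac12\mathfrak m\gamma^a\psi_a.\tag{S1}
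$$
Solutions are thus gamma traceless. For such fields $\gamma_a\mathcal E^a=-2\nabla^a\psi_a$, and expanding $\gamma^{abc}$ shows that Eqs. (1) and (2) are equivalent.

We apply the two-spinor and Geroch–Held–Penrose (GHP) conventions of Ref. [17] to the metric $-g$. The field is a pair $\varphi_{ABB'}=\varphi_{(AB)B'}$, $\chi_{BA'B'}=\chi_{B(A'B')}$, and Eq. (2) becomes
$$
\nabla^A{}_{A'}\varphi_{ABB'}=\frac\mu{\sqrt2}\chi_{BA'B'},\qquad
\nabla_A{}^{A'}\chi_{BA'B'}=\frac\mu{\sqrt2}\varphi_{ABB'}.
$$
Let $j,j'$ count contractions with $\iota$ and $\bar\iota$. In a principal frame the first equation has components, for $j,j'\in\{0,1\}$,
$$
\begin{aligned}
[\eth'-(j+1)\tau']\varphi_{jj'}-[\text{Þ}-(2-j)\rho]\varphi_{j+1,j'}+j'(\bar\rho'\varphi_{j0}-\bar\tau'\varphi_{j+1,0})&=\tfrac\mu{\sqrt2}\chi_{jj'},\\
[\text{Þ}'-(j+1)\rho']\varphi_{jj'}-[\eth-(2-j)\tau]\varphi_{j+1,j'}+(1-j')(\bar\tau\varphi_{j1}-\bar\rho\varphi_{j+1,1})&=\tfrac\mu{\sqrt2}\chi_{j,j'+1}.
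\end{aligned}\tag{S2}
$$
The second follows by formal conjugation, with $\bar\varphi_{jj'}\to\chi_{j'j}$ and $\bar\chi_{jj'}\to\varphi_{j'j}$.

Put $\nu=(2\Sigma)^{-1/2}$. On modes, Carter's tetrad is
$$
\boldsymbol l=\nu\Big(u\partial_r+\frac{k(r)}u\Big),\qquad
\boldsymbol n=\nu\Big(-u\partial_r+\frac{k(r)}u\Big),\qquad
\boldsymbol m=\nu\Big(v\partial_y-\frac{ik(w)}v\Big).
$$
It has $\rho=-\rho'=-\nu u/Z$ and $\tau=\tau'=i\nu v/Z$. On GHP type $\{2P,2Q\}$,
$$
\begin{aligned}
\text{Þ}&=\nu Z^{-P}\bar Z^{-Q}A_+Z^P\bar Z^Q,&
\text{Þ}'&=\nu Z^P\bar Z^QA_-Z^{-P}\bar Z^{-Q},\\
\eth&=-i\nu Z^{-P}\bar Z^QB_-Z^P\bar Z^{-Q},&
\eth'&=i\nu Z^P\bar Z^{-Q}B_+Z^{-P}\bar Z^Q.
\end{aligned}
$$
With $n=3-2j-2j'$, define $F$ by
$$
\varphi_{jj'}=\frac{e^{i\pi n'/4}F_{n,n'}}{Z\bar Z^{1/2}}\quad(n'=2j-2j'-1),\qquad
\chi_{jj'}=\frac{e^{i\pi n'/4}F_{n,n'}}{Z^{1/2}\bar Z}\quad(n'=2j-2j'+1).\tag{S3}
$$
Write $N_{pq}=zF_{p,q}$ and $\bar z=pr+qw$. The sixteen field equations state that the following residuals vanish:
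$$
\begin{aligned}
\mathcal O_{pq}&=A_pN_{pq}-(zB_q+v)F_{3p,-q}+\mu z^2F_{3p,q},\\
\mathcal O'_{pq}&=B_qN_{pq}-(zA_p-u)F_{-p,3q}-\mu z^2F_{p,3q},\\
\mathcal I_{pq}&=(zB_q+v)N_{p,-q}+uN_{-p,q}-(\Sigma A_{-p}+2pru)F_{3p,q}+\bar zvF_{p,3q}+\mu\bar z^2N_{pq},\\
\mathcal I'_{pq}&=(zA_p-u)N_{-p,q}-vN_{p,-q}+(\Sigma B_{-q}-2qwv)F_{p,3q}+\bar zuF_{3p,q}-\mu\bar z^2N_{pq}.
\end{aligned}\tag{S4}
$$
For example, the two lines of Eq. (S2) with $j=j'=0$ give $\mathcal O_{++}$ and $\mathcal I_{+-}$.

Equations (4)–(8) and (S4) have three formal symmetries:

- the reflection $(r,n,M)\to(-r,-n,-M)$;
- the reflection $(w,n',L)\to(-w,-n',-L)$;
- the exchange $(r,n,M)\leftrightarrow(w,n',iL)$, which interchanges primed and unprimed residuals up to sign.

It therefore suffices to prove one representative of each identity below.

The $A_p$ commute with the $B_q$. On index $n$, Eq. (4) gives
$$
u(A_++A_-)=2k-\tfrac n2\Delta',\qquad
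[A_-,A_+]=\tfrac n2\Delta''-2k',\qquad[A_p,r]=pu.\tag{S5}
$$
Each explicit factor $u$ carries index $\pm2$, fixed by the equation in which it occurs. If it carries $2p$, then $A_pu=uA_p$. If it carries $-2p$, then $A_pu=uA_p+p\Delta'$. The angular rules are identical. We also use $\Delta-r\Delta'=c_0-c_2r^2+\Lambda r^4$ and its angular counterpart.

### S1.2 First-order pair and spectral curve

Define
$$
T_p=2\mu X_pR_p-A_pR_{-p},\qquad l_p=(\mu^2+\Lambda)X_{-p}-2\mu^2X_p-4i\omega.
$$
The equation $K_1^rR=\beta R$ reads
$$
\text{(a)}\ \ A_pR_p=X_pR_{3p},\qquad\text{(b)}\ \ A_{-p}R_{3p}=2\mu T_p+l_pR_p.
$$
We have $X_pl_p+V(pr)=V(\beta)-2\mu^2X_p^2$ and $[A_p,l_p]=\mathfrak mu$. Given (a) and (b), the equation $K_2^rR=\lambda R$ therefore reads
$$
\text{(c)}\ \ X_pT_p=\mu(X_p^2-\delta)R_p+uR_{-p},\qquad\text{(d)}\ \ A_pT_p=\mu(X_p^2-\delta)R_{3p}.
$$

Relation (c) is the radial pair (9). Assume only (c), and define $R_{3p}$ by (a). Applying $A_p$ to (c) gives (d), so it remains to examine (b).

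Abbreviate $X=X_1$, $\tilde X=X_{-1}$, $R=R_1$, and $T=T_1$. Introduce
$$
\begin{aligned}
\varrho&=A_-R_3-2\mu T-l_1R,\qquad h(r)=\lambda-c_2+(\Lambda-\mu^2)r^2,\\
H&=\tilde XuR_3-\mu(\tilde X^2+\delta)(2\mu XR-T)+(2k+\tfrac12\Delta'+\tilde Xh)R.
\end{aligned}
$$
Applying the first two rules (S5) to $R$ gives
$$
uT_{-1}=XuR_3+2\mu\tilde XuR_{-1}-(2k-\tfrac12\Delta')R,\tag{S6}
$$
$$
A_+T_{-1}=2\mu\tilde X(2\mu XR-T)-uR_3-hR-X\varrho.\tag{S7}
$$
Multiply (c) for $p=-1$ by $u$, insert Eq. (S6), and eliminate $uR_{-1}$ using (c) for $p=1$. The result is $XH=\mathcal PR$, because
$$
\mathcal P=4\beta k+\Delta-r\Delta'-\mu^2(X^2+\delta)(\tilde X^2+\delta)+X\tilde Xh
$$
identically in $r$. Next apply $A_+$ to (c) for $p=-1$:
$$
\tilde XA_+T_{-1}+uT_{-1}=\mu(\tilde X^2-\delta)(2\mu XR-T)+2\mu\tilde XuR_{-1}+XuR_3+\Delta'R.
$$
By Eqs. (S6) and (S7), this is $H=-X\tilde X\varrho$. Hence
$$
X^2\tilde X\varrho=-\mathcal PR_1,\tag{S8}
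$$
and likewise for $p=-1$.

On the curve, every solution of the pair is thus a joint eigenvector. Conversely, a nonzero joint eigenvector requires $\mathcal P=0$. The system $K_1^rR=\beta R$ has an invertible leading matrix wherever $\Delta\ne0$, so the solutions continue smoothly through $X_p=0$.

For a joint eigenvector, $\varrho=H=0$. Equation (S6) can then be written
$$
\begin{aligned}
uT_{-1}+2ruR_3&=e(r)R+\mu(2X\tilde X-\tilde X^2-\delta)T,\\
e(r)&=4\mu^2(rX\tilde X+\beta\delta)-4k(r)-\tilde Xh(r).
\end{aligned}\tag{S9}
$$

To prove commutativity, take generic parameters and generic $\beta$. The two roots $\delta$ of Eq. (10) give two planes of joint eigenvectors with different $\lambda$. These span the four-dimensional kernel of $K_1^r-\beta$, so $[K_1^r,K_2^r]$ annihilates that kernel.

Since the leading matrix of $K_1^r$ is invertible, we can write $[K_1^r,K_2^r]=\sum_jC_j(r)(K_1^r)^j$ with finitely many matrices $C_j$. Then $\sum_jC_j\beta^j=0$ for infinitely many $\beta$, and all $C_j$ vanish. Continuity extends the identity to all parameters.

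### S1.3 From the master array to the field

First let $G=R\otimes S$, and let $U_q$ be the angular counterpart of $T_p$. Equation (8) becomes
$$
N_{pq}=R_pU_q-T_pS_q.\tag{S10}
$$
Abbreviate $W,\tilde W,S,U$ as in the radial case, and note that
$$
Z=W-X=\tilde X-\tilde W,\qquad\bar Z=\tilde W-X=\tilde X-W.
$$
Relations (a), (c), and (d) give
$$
\mathcal O_{++}=R_3\big[(X+Z-W)U+\mu\big((W-Z)^2-X^2\big)S\big]=0.
$$
The other representative residual is
$$
\begin{aligned}
\mathcal I_{++}={}&R\,[ZB_+U_{-1}+vU_{-1}+\bar ZvS_3]-T\,[ZB_+S_{-1}+vS_{-1}]+uR_{-1}U\\
&-(uT_{-1}+2ruR_3)S-\Sigma(A_-R_3)S+\mu\bar Z^2(RU-TS).
\end{aligned}
$$
Using (b), (c), (S7), (S9), and their angular versions reduces it to four products, with coefficients
$$
\begin{aligned}
TU:&\quad Z-W+X,\\
RU:&\quad\mu[\bar Z^2-(\tilde W-X)^2],\\
TS:&\quad2\mu Z(\tilde X-W-\bar Z),\\
RS:&\quad Z[4\mu^2W\tilde W-h(w)]+e(w)-e(r)-\Sigma l_1\\
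&\qquad=\Sigma[(\Lambda-\mu^2)\tilde X+4\mu^2r-4i\omega-l_1].
\end{aligned}
$$
All four vanish. By symmetry, all sixteen field equations hold.

Now let $G$ be any solution of Eq. (7). By Sec. S1.2, the operators $\beta=K_1^r=K_1^w$ and $\lambda=K_2^r=K_2^w$ commute and preserve the solution space. Interpret $R_nS_{n'}$ as the linear map $G\mapsto G_{n,n'}$, and multiplication by $\beta$ or $\lambda$ as precomposition with these operators. Precomposition commutes with $A_p$, $B_q$, and multiplication by functions.

Relations (a)–(d) hold in this sense. Equations (S7) and (S9), and the cancellations above, follow from them without division by any expression containing $\beta$ or $\delta$. Hence Eq. (8) gives an RS solution for every $G$.

### S1.4 From the field to the master array

Given $F$, define $G$ by Eq. (5), and set
$$
\mathsf D=(K_1^r-K_1^w)G,\qquad\mathsf E=(K_2^r-K_2^w)G.
$$
The corners of $\mathsf D$ vanish by definition. Expansion with the rules (S5) gives, for arbitrary $F$,
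$$
\begin{aligned}
\Sigma\,\mathsf E_{3,1}&=(ZB_++v)\mathcal O_{+-}+\mu\bar Z^2\mathcal O_{++}-A_+\mathcal I_{++}+\frac uZ(\mathcal I_{++}+\mathcal I'_{++}),\\
\mathfrak mZ\,\mathsf D_{3,1}&=\mathsf E_{3,1}+2\mu\mathcal O_{++}.
\end{aligned}\tag{S11}
$$
The coefficient of $F_{3,1}$ in the first line uses
$$
(ZB_++v)(\bar ZB_-+v)+\bar ZvB_+=\Sigma B_+B_-+4rk(w)+Y-wY'.
$$
Thus all edge entries of $\mathsf D$ and $\mathsf E$ vanish on solutions.

Let $d=(\mu^2+\Lambda)\bar Z-4i\omega$, so that $V(r)-V(w)=Zd$. The equations $\mathsf D_{3,1}=\mathsf D_{1,3}=0$ read
$$
\begin{aligned}
\mathfrak mA_+G_{1,1}&=B_-G_{3,3}+2\mu B_+F_{3,-1}-(d+2\mu^2Z)F_{3,1},\\
\mathfrak mB_+G_{1,1}&=A_-G_{3,3}+2\mu A_+F_{-1,3}-(d-2\mu^2Z)F_{1,3}.
\end{aligned}
$$
Substituting them into the remaining entries of $\mathsf E$ gives
$$
Z\,\mathsf E_{3,3}=2\mu(A_+\mathcal O'_{++}-B_+\mathcal O_{++})=0,\qquad\mathfrak m\,\mathsf E_{1,1}=2\mu\mathcal T,
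$$
where
$$
\mathcal T=A_-B_+F_{3,-1}-A_+B_-F_{-1,3}-\mu Z(A_-F_{3,1}+B_-F_{1,3})+dN_{++}-\mathfrak m(uG_{-1,1}-vG_{1,-1}).
$$
This is again a combination of residuals:
$$
\begin{aligned}
Z\Sigma\,\mathcal T={}&-\bar Z(ZA_-+u)\mathcal O_{++}-(ZA_+-u)\mathcal I'_{-+}-\mu Z^2\mathcal I'_{++}\\
&+2wv\,\mathcal O'_{++}+\frac v{\bar Z}\big(2w\mathcal I_{+-}-Z\mathcal I'_{+-}\big).
\end{aligned}\tag{S12}
$$
To verify Eq. (S12), compare the operators acting on each field component. All except the one on $N_{++}$ agree by the product rule. On the right side, that operator is
$$
-\Sigma[A_-,A_+]-2wu(A_++A_-)+2wv(B_++B_-)+Z\Delta'-\Delta+Y+\mu^2\Sigma^2,
$$
which equals $Z\Sigma d$ by Eq. (S5). Hence $\mathsf E=0$.

Commutativity gives $(K_2^r-K_2^w)\mathsf D=(K_1^r-K_1^w)\mathsf E=0$. Only the middle entries of $\mathsf D$ can still be nonzero, so the $(3p,q)$ entry of this equation is $-\mathfrak mu\,\mathsf D_{p,q}=0$. This proves Eq. (7).

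Finally,
$$
\mathfrak m\,\mathsf D_{p,q}=A_{-p}G_{3p,q}-B_{-q}G_{p,3q}+2\mu(A_pG_{-p,q}-B_qG_{p,-q})+(\mu^2-\Lambda)zG_{p,q}.
$$
When $\mathsf D=0$, Eq. (8) is therefore equivalent to the second line of Eq. (5). The first line is $\mathsf D_{3p,3q}=0$. The two maps are mutually inverse.

### S1.5 Regularity and angular expansion

A component is regular at the future event horizon when it equals $\Delta^{-n/4}e^{\int k\,dr/\Delta}$ times a smooth function. On that function, $A_+$ acts as $\Delta\partial_r+2k-n\Delta'/2$ and $A_-$ acts as $-\partial_r$. At the future cosmological horizon the prefactor is inverted and the roles of $A_\pm$ are exchanged.

On Kerr–(A)dS, the $B_q$ are, up to constant phases and smooth zero-order terms, the spin-raising and spin-lowering operators of the smooth sphere metric $dy^2/Y+Yd\phi^2/(a\Xi)^2$. Written in $\theta$, they remain regular at $a=0$. Since $z\ne0$, Eqs. (5) and (8) preserve regularity.

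For real $\omega$, both $w$ and $k$ are imaginary and $B_+^\dagger=-B_-$. In the product (11), Eq. (6) then shows that $K_1^w$ is skew symmetric and that $K_2^w$ is symmetric and elliptic. The eigenspaces of $K_2^w$ are finite dimensional and complete, and $K_1^w$ can be diagonalized in each. It follows that $\beta$ is imaginary and that $\lambda$ and $\delta$ are real.

Expand the rows of a smooth $G$ in this basis. By ellipticity, the series converges with all derivatives, locally uniformly in $r$. By Eq. (7), each radial coefficient is a joint eigenvector with the same $(\beta,\lambda)$ as its angular factor.

## S2 Positive norm and mode stability

### S2.1 Slices and modified current

On Kerr we use ingoing Kerr–Schild slices. On Kerr–de Sitter we take
$$
dt_*=dt+s(r)\frac{r^2+a^2}{\Delta}dr,\qquad d\phi_*=d\phi+s(r)\frac{a\Xi}{\Delta}dr,
$$
with $s=1$ at the event horizon and $s=-1$ at the cosmological horizon. The slices are spacelike if $(1-s^2)(r^2+a^2)^2/\Delta>a^2$. This can be arranged because $\Delta<r^2+a^2$.

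Each future horizon has a Killing generator $\xi=\partial_{t_*}+\Omega\partial_{\phi_*}$, with $\nabla_\xi\xi=\kappa\xi$ and $\kappa\ge0$. In this section $\mathfrak m>0$.

Let $e_0$ be the future unit normal to the slices, and define $\langle\epsilon,\eta\rangle=\epsilon^\dagger\gamma_0\eta$. The matrices $\gamma^a$ are skew for this pairing, and $\langle\epsilon,\gamma^a\epsilon\rangle$ is future causal with time component $|\epsilon|^2$. The RS current, conserved on solutions, and its density are
$$
j^a[\psi]=\langle\psi_b,\gamma^{bac}\psi_c\rangle,\qquad j^0=\sum_i|\psi_i|^2-|\gamma^i\psi_i|^2.\tag{S13}
$$
For arbitrary $\epsilon$ and $\psi$, the product rule gives
$$
\langle D_b\epsilon,\gamma^{bac}\psi_c\rangle=\nabla_b\langle\epsilon,\gamma^{bac}\psi_c\rangle+\langle\epsilon,\mathcal E^a[\psi]\rangle.
$$
Let $\psi$ solve Eq. (1), and put $\Psi=\psi-D\epsilon$. Applying this identity to $\psi$ and to $D\epsilon$, and using Eq. (S1), we obtain
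$$
J^a\equiv j^a[\Psi]+\tfrac12\mathfrak m\langle\epsilon,\gamma^a\epsilon\rangle
=j^a[\psi]-\nabla_b\operatorname{Re}\langle\epsilon,\gamma^{bac}(\psi_c+\Psi_c)\rangle.\tag{S14}
$$
The last term is the divergence of a two-form. Thus $\nabla_aJ^a=0$ for every smooth $\epsilon$.

### S2.2 Horizon flux and constraint

Choose an orthonormal frame $e_A$, $A=2,3$, tangent to the horizon cross sections, with $[\xi,e_A]=0$. On a Killing horizon, $\nabla_\xi e_A=\nabla_A\xi=\varpi_A\xi$ for a one-form $\varpi$. Let $\zeta$ be the other null normal, with $\xi\cdot\zeta=-1$.

Write $\gamma_\xi=\xi_a\gamma^a$, $\Psi_\xi=\xi^a\Psi_a$, and $\Upsilon=\frac12[\gamma_\xi,\gamma_\zeta]$. Then $\gamma_\xi^2=0$ and $\gamma_\xi\Upsilon=\gamma_\xi$. The bundle $\mathcal K=\ker\gamma_\xi=\operatorname{im}\gamma_\xi$ is preserved by $\gamma^A$ and $\Upsilon$, and the pairing vanishes on it.

Suppose that on the horizon
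$$
\sigma\equiv\gamma_\xi\gamma^A\Psi_A=0,\qquad\gamma_\xi\Psi_\xi=0.\tag{S15}
$$
Antisymmetry removes $\Psi_\zeta$ from $\xi_aj^a[\Psi]$. The terms containing $\Psi_\xi$ are proportional to $\operatorname{Re}\langle\Psi_\xi,\Upsilon\gamma^A\Psi_A\rangle$. They vanish because both arguments lie in $\mathcal K$.

What remains of $-\xi_aj^a[\Psi]$ is $\langle\Psi_A,\gamma_\xi\gamma^{AB}\Psi_B\rangle$. Using $\gamma^{AB}=\gamma^A\gamma^B-\delta^{AB}$ and $\sigma=0$ gives
$$
-\xi_aJ^a=-\sum_A\langle\Psi_A,\gamma_\xi\Psi_A\rangle-\tfrac12\mathfrak m\langle\epsilon,\gamma_\xi\epsilon\rangle\ge0,\tag{S16}
$$
since $-\langle\eta,\gamma_\xi\eta\rangle=|\gamma_\xi\eta|^2/(2\xi^0)$ for every spinor $\eta$.

A constraint links the two conditions (S15). Define an operator on sections of $\mathcal K$ over a cross section by
$$
\mathcal D=-\gamma^A(\nabla_A-\varpi_A)+\mu,\qquad\text{so that}\qquad\mathcal D(\gamma_\xi\epsilon)=\gamma_\xi\gamma^AD_A\epsilon.
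$$
It is elliptic and skew adjoint up to a zero-order term, so it has index zero.

Equation (S1) gives $\gamma_\xi\xi_a\mathcal E^a[\Psi]=\frac12\mathfrak m\gamma_\xi^2\epsilon=0$. In the null frame this reads
$$
\gamma_\xi\gamma^A\big[D_\xi(\Psi_A)-D_A(\Psi_\xi)\big]=0.
$$
Since $\gamma_\xi\gamma^A\gamma_\xi=0$ and $\nabla_\xi(\gamma_\xi\gamma^A)=\kappa\gamma_\xi\gamma^A$, we find
$$
(\nabla_\xi-\kappa)\sigma=\mathcal D(\gamma_\xi\Psi_\xi).\tag{S17}
$$

### S2.3 Construction of the norm

Given smooth sections $\eta$ of $\mathcal K$ on the horizons, solve on each slice
$$
\gamma^iD_i\epsilon=\gamma^i\psi_i,\qquad\gamma_\xi\epsilon\big|_{\partial\mathcal S}=\eta.\tag{S18}
$$
We use the following result [18, Sec. 4]. On a complete manifold with compact boundary, a formally self-adjoint Dirac-type operator with a self-adjoint elliptic boundary condition is self-adjoint. Its solutions with smooth sources are smooth up to the boundary.

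Here $\gamma^i\nabla_i$ is the intrinsic Dirac operator plus a real function times $\gamma^0$, so $i\gamma^i\nabla_i$ is formally self-adjoint. The homogeneous boundary condition $\epsilon\in\mathcal K$ is that of Ref. [12]. It selects an eigenspace of $\gamma^0\gamma^1$, where $e_1$ is the boundary normal. It is elliptic because $\gamma^0\gamma^1$ anticommutes with $\gamma^1\gamma^A$. It is self-adjoint because $\gamma^1$ exchanges $\mathcal K$ with its orthogonal complement.

Thus $\gamma^iD_i=\gamma^i\nabla_i+\frac32\mu$ is invertible. Subtracting a compactly supported extension of the boundary data shows that Eq. (S18) has a unique square-integrable solution. Elliptic estimates, uniform in the asymptotically flat end, place it in $H^1$. The solution operator is independent of $t_*$, so $\epsilon$ is smooth in spacetime and $\partial_{t_*}\epsilon$ is square integrable.

Equation (S18) imposes $\gamma^i\Psi_i=0$. By Eq. (S13), the integral of $J^0$ over a slice is then $\mathcal N$. The current is integrable, so a radial cutoff leaves no flux at infinity. Conservation gives
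$$
\mathcal N(t_*')+\int_{t_*}^{t_*'}\!\oint_{\partial\mathcal S}(-\xi_aJ^a)=\mathcal N(t_*).\tag{S19}
$$

We next show that $\mathcal D$ is invertible. Suppose that $\mathcal D\eta=0$ on one cross section. Extend $\eta$ along that horizon by $(\nabla_\xi-\kappa)\eta=0$, set it to zero on any other horizon, and solve Eq. (S18) with $\psi=0$. Then
$$
\gamma_\xi\Psi_\xi=-\gamma_\xi\nabla_\xi\epsilon=-(\nabla_\xi-\kappa)\eta=0.
$$
Initially $\sigma=-\mathcal D\eta=0$, and Eq. (S17) keeps it zero. Thus Eq. (S16) applies.

Because $\gamma_\xi\nabla_\xi\epsilon=0$, the nonnegative function $-\langle\epsilon,\gamma_\xi\epsilon\rangle$ is proportional to $e^{\kappa t_*}$ along each generator. If $\eta\ne0$, the flux integral in Eq. (S19) diverges as $t_*'\to\infty$, even for $\kappa=0$. This contradicts $\mathcal N\ge0$. So $\mathcal D$ is injective, and it is invertible because its index is zero.

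For an admissible $\psi$, now choose on every cross section
$$
\eta=\mathcal D^{-1}(\gamma_\xi\gamma^A\psi_A).\tag{S20}
$$
Then $\sigma=0$ on each horizon. Equation (S17) and injectivity give $\gamma_\xi\Psi_\xi=0$. By Eqs. (S16) and (S19), $\mathcal N$ is nonincreasing.

The trace theorem and the elliptic estimates give $\mathcal N\le C\|\psi\|_{H^1}^2$. Conversely, $\psi_i=\Psi_i+D_i\epsilon$ and $\gamma^a\psi_a=0$ give $\|\psi\|_{H^{-1}}^2\le C\mathcal N$, where $H^{-1}$ is the dual of $H_0^1$. This proves Eq. (13), which excludes $\operatorname{Im}\omega>0$.

### S2.4 Real frequencies

By Sec. S1.5, it suffices to treat a separated mode with $\beta$ imaginary and $\delta$ real. The radial pair is
$$
pu\,\partial_rR_p=\Big(\frac{k-p\Delta'/4}u+\frac u{X_{-p}}\Big)R_p-\mu\Big(X_{-p}+\frac\delta{X_{-p}}\Big)R_{-p}.\tag{S21}
$$
Since $k^*=-k$ and $X_1^*=-X_{-1}$, the off-diagonal terms cancel in
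$$
\partial_r\big(|R_1|^2-|R_{-1}|^2\big)=\Big(\frac{2r}{r^2+|\beta|^2}-\frac{\Delta'}{2\Delta}\Big)\big(|R_1|^2-|R_{-1}|^2\big).
$$
Hence $\mathcal W$ is constant.

At a nondegenerate event horizon $r_+$, write $R_p=\Delta^{-p/4}e^{\int k\,dr/\Delta}\hat R_p$. The system for $\hat R$ has a regular singular point with exponents $0$ and $-\frac12-2k(r_+)/\Delta'(r_+)$. The second has real part $-\frac12$. The smooth solution is therefore unique up to scale, and it has $\hat R_1(r_+)\ne0$. For this solution,
$$
\mathcal W=\frac{|\hat R_1(r_+)|^2}{r_+^2+|\beta|^2}>0.\tag{S22}
$$
On Kerr–de Sitter, regularity at the future cosmological horizon requires $\mathcal W\le0$. On Kerr, admissibility and Eqs. (5) and (S3) give $\int^\infty|R_{\pm1}|^2dr/r<\infty$, which requires $\mathcal W=0$. Both contradict Eq. (S22), so every radial coefficient of an admissible real-frequency mode vanishes.

## S3 Scattering flux and helicity

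For gamma-traceless fields, $j^a=\langle\psi_b,\gamma^a\psi^b\rangle$. By Eq. (S3), the inward flux through a surface of constant $r$ is a fixed positive multiple of
$$
\Phi=\int\frac u\Sigma\sum_{p,q}p\Big[|F_{p,3q}|^2+|F_{p,q}|^2-2\operatorname{Re}\big(F_{3p,q}^*F_{-p,q}\big)\Big]\,d\cos\theta.\tag{S23}
$$
At equal real $(\omega,m)$, the associated sesquilinear pairing is independent of $r$. We evaluate it at infinity on Kerr, for $\omega>\mu$.

Equation (S21) has two solutions with
$$
R_1\sim r^{1/2}e^{\pm i\Theta},\qquad R_{-1}\sim-\frac{i(\omega\pm\mathsf k)}\mu R_1.\tag{S24}
$$
Relations (a) and (c), together with Eq. (S10), give
$$
R_{3p}=\mu R_{-p}+2ip\omega R_p+O(r^{-1/2}),\qquad F_{p,q}=\mu R_pS_q+O(r^{-1/2}).
$$
Insert two separated modes in the pairing. The terms proportional to $\omega$ cancel in the sum over $p$. The second and third terms of Eq. (S23) contribute $\mu^2$ and $2\mu^2$ times $S_q^*\tilde S_q$, respectively. Their sum is the weight $\mathfrak m=3\mu^2$ in Eq. (11), so
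$$
\Phi[\psi,\tilde\psi]=\lim_{r\to\infty}(S,\tilde S)\,\frac{R_1^*\tilde R_1-R_{-1}^*\tilde R_{-1}}r.\tag{S25}
$$
Orthogonal angular modes therefore decouple, and a single mode has $\Phi=(S,S)\mathcal W$. Equation (S24) gives
$$
\mathcal W=2\mathsf k\Big(\frac{|C_{\rm in}|^2}{\omega+\mathsf k}-\frac{|C_{\rm out}|^2}{\omega-\mathsf k}\Big).
$$
The two terms are the incident and reflected fluxes. Together with Eq. (S22), this proves Eq. (15).

At infinity, the magnitude of the helicity is that of the spin weight, $|n'|/2$. The flux (S23) is diagonal in $n'$. The share carried by helicity $\pm\frac12$ is thus the $|n'|=1$ share of $(S,S)$, which gives Eq. (16).

## References

1. S. A. Teukolsky, Astrophys. J. **185**, 635 (1973).
2. R. Güven, Phys. Rev. D **22**, 2327 (1980).
3. N. Kamran, J. Math. Phys. **26**, 1740 (1985).
4. S. Chandrasekhar, Proc. R. Soc. A **349**, 571 (1976); D. N. Page, Phys. Rev. D **14**, 1509 (1976).
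5. V. P. Frolov, P. Krtouš, D. Kubizňák, and J. E. Santos, Phys. Rev. Lett. **120**, 231103 (2018), building on O. Lunin, JHEP **12** (2017) 138.
6. Ó. J. C. Dias and J. E. Santos, "Separation of variables for massive spin-2 fields on the Kerr black hole," arXiv:2610.40780.
7. F. Gray, V. Skoupý, and V. Witzany, "Direct separation of spin-2 fields in Kerr-NUT-(A)dS spacetimes," arXiv:2612.02213.
8. Z. Tang, "Separation of Variables and Spectroscopy of Massive Spin-3/2 Fields on a Kerr Background," arXiv:2611.16120.
9. A. Schenkel and C. F. Uhlemann, "Quantization of the massive gravitino on FRW spacetimes," arXiv:1109.2951.
10. T.-P. Hack and A. Schenkel, "Linear bosonic and fermionic quantum gauge theories on curved spacetimes," arXiv:1205.3484.
11. E. Witten, Commun. Math. Phys. **80**, 381 (1981).
12. G. W. Gibbons, S. W. Hawking, G. T. Horowitz, and M. J. Perry, Commun. Math. Phys. **88**, 295 (1983).
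13. "Separation of gravito-electromagnetic perturbations of rotating black holes in five-dimensional supergravity," arXiv:2612.23119, Sec. 6.3.
14. B. Carter, Commun. Math. Phys. **10**, 280 (1968).
15. S. Deser and B. Zumino, Phys. Rev. Lett. **38**, 1433 (1977).
16. N. Čeplak and D. Vegh, "Pole-skipping and Rarita-Schwinger fields," arXiv:2101.01490.
17. R. Penrose and W. Rindler, *Spinors and Space-Time*, Vol. 1 (Cambridge University Press, 1984), Sec. 4.12.
18. C. Bär and W. Ballmann, "Guide to elliptic boundary value problems for Dirac-type operators," arXiv:1307.3021.
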